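\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
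\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Rig}{Rig}

\title{Weakly Special Subvarieties of Bounded Degree\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\V$ be a polarizable integral variation of Hodge structure, or an admissible mixed one, on a smooth quasi-projective variety $S$. In the pure case Urbanik gave an algorithm, with no bound on its running time, for the weakly special subvarieties of $S$ of degree at most $d$. We compute these subvarieties in time polynomial in $d$, in both the pure and the mixed case, and we determine exactly which of them are weakly non-factor special subvarieties. We also count them. If the algebraic monodromy group of $\V$ has dimension $h$, then their monodromy groups form $O(d^{h^2/4+h\log h+4h})$ conjugacy classes, and $O(d^{2h})$ classes when $\V$ is pure. The leading term $h^2/4$ is optimal, and $2h$ is optimal up to a constant factor.
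\end{abstract}

\tableofcontents

\section{Introduction}

The cohomology of a family of algebraic varieties is a variation of Hodge structure on the base, and the subvarieties along which it acquires additional Hodge tensors are called special. They are defined through the integral lattice, which makes them hard to locate. The larger class of weakly special subvarieties can be recovered from the Gauss--Manin connection and the Hodge filtration alone. This paper asks how long that takes, and how many subvarieties one finds.

Throughout, $S\subset\PP^N$ is a smooth irreducible quasi-projective complex variety of dimension $n\ge1$, and the degree of a subvariety is that of its closure in $\PP^N$. We fix an admissible graded-polarizable variation of integral mixed Hodge structure $\V$ of rank $m$ on $S$, for instance a polarizable pure variation. Its \emph{algebraic data} $(\cH,F^\bullet,\nabla)$ are the algebraic vector bundle with regular connection attached to $\V_\C$ and the Hodge filtration. We write $\Gamma_S$ for its monodromy group.

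\begin{defn}
Let $Z\subset S$ be closed and irreducible, with normalization $Z^{\rm nor}$. We write $\bH_Z$ for the \emph{algebraic monodromy group} of $Z$, that is, the connected Zariski closure of the monodromy of $\V$ on $Z^{\rm nor}$.
\end{defn}

\begin{defn}
The variety $Z$ is \emph{weakly special} if $\dim\bH_Y>\dim\bH_Z$ for every closed irreducible $Y\supsetneq Z$. It is \emph{rigid} if there is no closed irreducible $Y\supsetneq Z$ with $\bH_Z$ normal in $\bH_Y$.
\end{defn}

\noindent Rigid varieties are weakly special, and they are components of Hodge loci (Proposition \ref{criteria}). For pure $\V$ they are the weakly non-factor special subvarieties of \cite{KOU}.

For pure $\V$, Urbanik \cite[Thm.~1.6]{Urb} proved that the weakly special subvarieties of degree at most $d$ can be computed. His algorithm stops when two infinite searches meet, and no bound is given on when this happens. It also yields a finite set containing the rigid subvarieties, without saying which members are rigid \cite[Cor.~1.8]{Urb}. Our first result removes both limitations.

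\begin{thm}\label{mainalg}
Suppose that $S\subset\PP^N$ and $(\cH,F^\bullet,\nabla)$ are given over a finitely generated field $K\subset\C$. There is a deterministic algorithm which, after a precomputation not involving $d$, computes in $O(d^\kappa)$ bit operations
\begin{itemize}
\item[(i)] the set of Chow forms of all weakly special subvarieties of $S$ of degree at most $d$;
\item[(ii)] the finite list of all rigid subvarieties of $S$ of degree at most $d$.
\end{itemize}
The exponent $\kappa$ depends only on $N$, $m$ and the transcendence degree of $K$.
\end{thm}

The output in (i) is a list of pairs $(T,\Phi)$. Here $T$ is a locally closed subset of an affine space independent of $d$, and $\Phi(t;u)$ is a polynomial over $K$. The forms $\Phi(t;\cdot)$ with $t\in T(\C)$ are, up to scalars and with repetitions, exactly the required Chow forms. A further elimination, whose cost we do not estimate, converts this into the locus in the Hilbert scheme computed in \cite{Urb}. In (ii) each variety is given by equations over a finite extension of $K$.

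The exponent $\kappa$ is large, and we make no attempt to optimize it. The number of essentially different subvarieties can be bounded much more precisely. Parallel transport attaches to each $Z$ a $\Gamma_S$-conjugacy class of subgroups $\bH_Z\subset\bH_S$. Let $\Mon(d)$ be the number of classes that come from weakly special $Z$ of degree at most $d$, and let $\Rig(d)$ be the number of rigid $Z$ of degree at most $d$. For pure $\V$ both are finite by \cite[Cor.~1.9, 1.10]{Urb}.

\begin{thm}\label{maincount}
Let $h=\dim\bH_S\ge1$. Then
\[ \Mon(d)+\Rig(d)=O\big(d^{\,h^2/4+h\log h+4h}\big). \]
If $\V$ is pure, then $\Mon(d)+\Rig(d)=O(d^{2h})$.
\end{thm}

\begin{thm}\label{mainsharp}
For each $h\ge2$ there is a mixed variation with $\dim\bH_S=h$ and $\Mon(d)\gg d^{\lfloor h^2/4\rfloor}$. For each positive multiple $h$ of $3$ there is a pure variation with $\dim\bH_S=h$ for which $\Mon(d)$ and $\Rig(d)$ are both $\gg d^{(h-12)/9}$.
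\end{thm}

Implied constants may depend on $S\subset\PP^N$ and $\V$. Thus the best exponent for $\Mon(d)$ that is valid for all variations is $(\frac14+o(1))h^2$. For pure variations it is linear in $h$, and we have not determined the constant. We also do not decide which non-rigid weakly special subvarieties are special; that problem includes deciding whether a given point is special.

\subsection{Applications}

\subsubsection{Fields of Definition of Rigid Specials}

If a pure variation is defined over a number field, its rigid subvarieties are defined over $\overline{\mathbb{Q}}$ by \cite{KOU}. We obtain a quantitative form of this.

\begin{cor}\label{corfield}
Suppose that $\V$ is pure and $K$ is a number field. Every rigid subvariety of degree at most $d$ is defined over an extension of $K$ of degree $O(d^{2h})$, and is cut out by polynomials of logarithmic height $O(d^{\kappa'})$ with $\kappa'$ independent of $d$.
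\end{cor}

\subsubsection{An Exponent in the Daw--Ren Conjecture}

Daw and Ren \cite[Conj.~10.4]{DR} conjectured, and Urbanik proved, that the number of classes in the next statement is finite.

\begin{cor}\label{cordr}
Let $S=\Gamma\backslash X$ be a connected Shimura variety with group $G$ and $\Gamma$ neat. Consider the special subvarieties of degree at most $d$ for the Baily--Borel bundle. The derived groups of their generic Mumford--Tate groups form $O(d^{2\dim G})$ conjugacy classes under $\Gamma$.
\end{cor}

\subsection{Prior Work}

The closest work is \cite{Urb}, from which we take the problem, the form of the input, and the use of complex flat frames in place of integral ones. Binyamini and Daw \cite{BD} and Baldi and Urbanik \cite{BU} use foliated bundles to make the geometric Zilber--Pink theorem effective, the latter also for mixed variations. Those results concern a fixed finite set of atypical families rather than growth in $d$. We borrow from them the idea of placing all monodromy orbits in one algebraic family. Proposition \ref{criteria}(a) is the familiar description of weakly special subvarieties \cite{KO,BBKT}, and statements like Lemma \ref{strata}(i) appear in \cite{KO,BD,BU}. Degrees of special subvarieties of Shimura varieties are bounded below in \cite{DJK}. Urbanik \cite{Urb2} estimates the total degree of the Hodge locus of the vectors of a given size, which does not bound the number of components of small degree.

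Our method reduces the problem, once for all $d$, to finding the algebraic leaves of degree at most $d$ of finitely many foliations. Wronskians are a classical tool for this, developed by Pereira \cite{Per} under the name of extactic curves, and Ch\`eze \cite{Che} used them to find the invariant curves of plane vector fields in polynomial time. To obtain the exponents we lower the degree of the Wronskians by the Bombieri--Skoda argument \cite[\S10.1]{Laz}. We then bound invariant subvarieties by the method of distinguished varieties \cite{EL}; related B\'ezout bounds are due to Binyamini \cite{Bin2}. The constant $1/4$ comes from combining these bounds with the Ax--Schanuel theorem \cite{BCFN,BT}.

\section{Preliminaries on Computation}

\subsection{Local Models}\label{local}

The input is presented as in \cite[\S2]{Urb}, where it is also computed for smooth projective families. If an open set $S'\subset S$ meets $Z$, then $\bH_{Z\cap S'}=\bH_Z$, and $Z$ is weakly special or rigid exactly when $Z\cap S'$ is (see \S\ref{branches}). We may therefore prove Theorems \ref{mainalg} and \ref{maincount} on each member of a finite open cover. After computing a suitable cover, we assume:
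\begin{itemize}
\item $S$ is the complement of a hypersurface in its projective closure and lies in the chart $\A^N$ with coordinates $y_1,\dots,y_N$, and $dy_1,\dots,dy_n$ trivialize $\Omega^1_S$;
\item $\cH=\cO_S^m$, the filtration $F^\bullet$ is a constant flag $F_{\rm std}$, and $\nabla=d+\Omega$.
\end{itemize}
Let $Q\subset\GL_m$ be the stabilizer of $F_{\rm std}$ and $\check L=\GL_m/Q$ the flag variety. We view $(s,g)\in S\times\GL_m$ as a frame $g:\cH_s\to\C^m$. Flat frames solve $dg=g\Omega$. This equation defines commuting \emph{horizontal} vector fields $\eta_1,\dots,\eta_n$ on $S\times\GL_m$ which lift the $\partial/\partial y_i$.

\subsection{Operations in Polynomial Time}\label{ops}

Polynomials are encoded densely, and their number of variables will always be bounded in terms of $N$ and $m$. After clearing denominators, we treat fixed generators of $K$ as additional variables. Determinants of polynomial matrices are then computed in polynomial time by evaluation and interpolation. For Theorem \ref{mainalg}(ii) we also use the results of Chistov and Grigoriev \cite{Chi,CG}. For a bounded number of variables, they eliminate the quantifiers from a first-order formula over $\C$ with coefficients in $K$, and decompose the closure of a constructible set into absolutely irreducible components, in polynomial time.

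Our matrices will have exponentially many minors. The following device, in the spirit of \cite{Mul}, avoids listing them.

\begin{lem}\label{ranks}
Given a matrix $\mathsf A(x)$ of polynomials over $K$, one can compute in polynomial time
\begin{itemize}
\item[(i)] equations for each of the sets $\{x:\rank\mathsf A(x)<r\}$;
\item[(ii)] locally closed sets $T$ with union $\{x:\dim\ker\mathsf A(x)=1\}$, and for each $T$ a vector of polynomials $\Phi(x)$ which spans $\ker\mathsf A(x)$ for all $x\in T$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathsf A$ have $p$ rows and $q$ columns, and put $\mathsf U_r(t)=(\partial_t^it^j)_{0\le i<r,\,0\le j<p}$. Linearly independent polynomials have a non-zero Wronskian. Hence, for each $x$, the matrix $\mathsf U_r(t)\mathsf A(x)$ has rank $\min(r,\rank\mathsf A(x))$ over $\C(t)$. Applying this on both sides, we see that $\rank\mathsf A(x)<r$ if and only if $\det(\mathsf U_r(t)\mathsf A(x)\mathsf U_r(t')^{\top})$ vanishes identically in $t$ and $t'$. This proves (i).

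For (ii), put $\mathsf B=\mathsf U_q(t)\mathsf A$, so that $\ker\mathsf B(x)=\ker\mathsf A(x)\otimes\C(t)$. Let $\Phi$ run over the coefficients, with respect to $t$, of the columns of the adjugate of $\mathsf B$. Take $T=\{x:\rank\mathsf A(x)<q,\ \Phi(x)\ne0\}$.
\end{proof}

By a \emph{foliated variety} we mean a smooth affine variety $X$ with commuting, pointwise independent vector fields $\xi_1,\dots,\xi_k$. We write $L_x$ for the germ at $x$ of the leaf through $x$.

\begin{lem}\label{zerotest}
Suppose that $X$ is closed in $\A^\nu$ and that the $\xi_i$ are restrictions of polynomial vector fields of degree at most $\delta_0$. A polynomial $f$ of degree at most $D$ vanishes on $L_x$ if and only if $(\xi^\alpha f)(x)=0$ for all multi-indices with $|\alpha|\le2^{\nu+1}(D+\nu\delta_0)^\nu$.
\end{lem}

\begin{proof}
If $f|_{L_x}\ne0$, its order at $x$ equals its order along the trajectory of a general constant linear combination of the $\xi_i$. By Binyamini's multiplicity estimate \cite{Bin1}, a finite order of vanishing along a non-singular trajectory is at most $2^{\nu+1}(D+(\nu-1)\delta_0)^\nu$.
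\end{proof}

\section{Weakly Specials as Algebraic Leaves}

We use the following facts about admissible variations on smooth varieties.
\begin{itemize}
\item[(H1)] The radical of an algebraic monodromy group is unipotent, and it is trivial in the pure case \cite[\S5]{And}. So the group has no non-trivial characters, and its Lie algebra is spanned by nilpotent matrices.
\item[(H2)] The largest constant local subsystem is a constant subvariation \cite[Prop.~4.19]{SZ}.
\item[(H3)] The components of the locus of Hodge classes are algebraic and finite over the base \cite{CDK,BPS}.
\item[(H4)] Flat subbundles of a regular connection are algebraic, and the connection has a logarithmic extension to any normal crossing compactification \cite{Del}.
\end{itemize}

\subsection{Branches and Hodge Classes}\label{branches}

A point $z\in Z^{\rm nor}$ above $s\in S$ determines an irreducible component of the analytic germ of $Z$ at $s$. We call it a \emph{branch} and denote it by $(Z,z)$. Thus an irreducible analytic germ is a branch exactly when its Zariski closure has the same dimension. A branch determines a group $\bH_{Z,z}\subset\GL(\V_s)$.

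Let $\psi$ be the period map on the germ $(S,s)$, with values in the variety of flags in $\cH_s$. Let $\mathbb T$ be a finite sum of variations $\V^{\otimes i}\otimes(\V^*)^{\otimes j}$, and let $U\subset\mathbb T_s$ be a rational mixed Hodge substructure. We write $\cN(U)$ for the closed set of flags $F$ in $\cH_s$ such that $F_s^pU\subset F^p\mathbb T_s$ for all $p$.

\begin{lem}\label{hodge}
The irreducible components of the germ $\psi^{-1}(\cN(U))$ are branches. A branch $(Y,y)$ at $s$ lies in this germ if and only if $\bH_{Y,y}$ fixes $U$ pointwise.
\end{lem}

\begin{proof}
Regard $U$ as a constant variation. The germ is the locus where the inclusion $\iota$ of $U$ remains a Hodge class of $\Hom(U,\mathbb T)$, so the first claim is (H3). If $\bH_{Y,y}$ fixes $U$, then $(Y,y)$ lies in the germ by (H2), applied to a resolution of a finite \'etale cover of $Y^{\rm nor}$.

Conversely, let $(Y,y)$ lie in the germ. By analytic continuation along $Y^{\rm nor}$, every monodromy translate of $\iota$ is a Hodge class at $s$. These translates lie in a lattice. Hodge classes inject into $\Gr^W_0$, where the polarization is definite on them and invariant under monodromy. So there are finitely many translates, and $\bH_{Y,y}$ fixes $\iota$.
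\end{proof}

\begin{lem}\label{orbit}
Let $(Z,z)$ be a branch at $s$, let $H=\bH_{Z,z}$ have Lie algebra $\fh$, and let $O_{Z,z}$ be the closure of the orbit $H(\C)F_s$.
\begin{itemize}
\item[(i)] $\fh$ is a mixed Hodge substructure of $\End(\V_s)$.
\item[(ii)] The irreducible components of $\psi^{-1}(O_{Z,z})$ are branches. A branch $(Y,y)$ at $s$ lies in this germ if and only if $\bH_{Y,y}\subset H$.
\item[(iii)] The Zariski closure of $\psi(Z,z)$ is $O_{Z,z}$.
\end{itemize}
\end{lem}

\begin{proof}
By (H1) and Chevalley's theorem we can choose $\mathbb T$ so that $H$ is the pointwise stabilizer of $U=\mathbb T_s^H$. By (H2), $U$ is a mixed Hodge substructure. The map $\End(\V_s)\to\Hom(U,\mathbb T_s)$ given by the infinitesimal action is a morphism of mixed Hodge structures with kernel $\fh$. This proves (i).

This morphism is strict for the Hodge filtration. Hence the Zariski tangent space of $\cN(U)$ at $F_s$ is contained in $(\fh_\C+F^0\End)/F^0\End$, which is the tangent space of the smooth subvariety $H(\C)F_s\subset\cN(U)$. So $\cN(U)$, $H(\C)F_s$ and $O_{Z,z}$ coincide near $F_s$, and (ii) follows from Lemma \ref{hodge}.

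In particular $\psi(Z,z)\subset O_{Z,z}$. By analytic continuation, the Zariski closure of $\psi(Z,z)$ is invariant under the monodromy of $Z^{\rm nor}$. This proves (iii).
\end{proof}

By (ii), an inclusion $(Z,z)\subset(Y,y)$ gives $\bH_{Z,z}\subset\bH_{Y,y}$. These are the inclusions meant in the definition of rigidity. Up to parallel transport, the inclusions that occur do not depend on $z$. Indeed, $(y,z)$ lies on an irreducible component of $Y^{\rm nor}\times_SZ^{\rm nor}$ which is finite and surjective over $Z^{\rm nor}$, and we may move along paths in that component.

\begin{prop}\label{criteria}
Let $(Z,z)$ be any branch of $Z$, and keep the notation above.
\begin{itemize}
\item[(a)] If $Z$ is weakly special, then $(Z,z)$ is an irreducible component of $\psi^{-1}(O_{Z,z})$. Conversely, if $(Z,z)$ is an irreducible component of $\psi^{-1}(V)$ for some closed subvariety $V$ of the flag variety, then $Z$ is weakly special.
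\item[(b)] Let $a=\dim\fh$, let $w$ span $\bigwedge^a\fh\subset\bigwedge^a\End(\V_s)$, and let $p$ be maximal with $w\in F^p$. Then $Z$ is rigid if and only if $(Z,z)$ is an irreducible component of the germ on which the flat continuation of $w$ stays in $F^p$.
\end{itemize}
\end{prop}

\begin{proof}
Every irreducible $Y\supset Z$ has a branch containing $(Z,z)$. So Lemma \ref{orbit}(ii) says that $Z$ is weakly special if and only if $(Z,z)$ is a component of $\psi^{-1}(O_{Z,z})$. If it is a component of $\psi^{-1}(V)$, then $O_{Z,z}\subset V$ by Lemma \ref{orbit}(iii), so it is also a component of $\psi^{-1}(O_{Z,z})$. This proves (a).

The germ in (b) is $\psi^{-1}(\cN(\bigwedge^a\fh))$. By (H1), a group $\bH_{Y,y}$ fixes $w$ if and only if it normalizes $H$. Now apply Lemma \ref{hodge}.
\end{proof}

\subsection{Horizontal Lifts}

From now on algebraic groups are identified with their complex points. Put $D_0=m^{3m^2}$. Let $\cR$ be the space of polynomials of degree at most $D_0$ in the entries of an $m\times m$ matrix, and let $\rho=\dim\cR$. For a set $C$ of matrices, $I(C)\subset\cR$ denotes the subspace vanishing on $C$.

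\begin{lem}\label{bounded}
Let $H\subset\GL_m$ be a connected algebraic group whose Lie algebra is spanned by nilpotent matrices, and let $g\in\GL_m$. Then $Hg$ and $\overline{HgQ}$ are cut out in $\GL_m$ by elements of $\cR$.
\end{lem}

\begin{proof}
Let $E_1,\dots,E_a$ be a basis consisting of nilpotent matrices. The map $(t,p)\mapsto e^{t_1E_1}\cdots e^{t_aE_a}gp$, with $p\in Q$, is polynomial of degree at most $m^3$ and has dense image in $HgQ$. The closure of the image has dimension at most $m^2$, hence degree at most $D_0$, and a variety is cut out by equations of degree at most its own. For $Hg$ take $p=1$.
\end{proof}

Let $(Z,z)$ be a branch at $s$, let $g$ be a frame at $s$, and put $H=g\bH_{Z,z}g^{-1}$. Let $g(s')$ be the flat continuation of $g$. With $s'$ ranging over the branch, define the Zariski closures
\[ P_Z=\overline{\{(s',g(s'))\}}\subset S\times\GL_m,\qquad
\widehat Z=\overline{\{(s',I(Hg(s')))\}}\subset\PP^N\times\Gr(\cR). \]
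We measure the degree of $P_Z$ in $\A^{N+m^2}$, and that of $\widehat Z$ in the Pl\"ucker and Segre embeddings.

\begin{prop}\label{lift}
We have $\dim\widehat Z=\dim Z$ and $\dim P_Z=\dim Z+\dim H$. The fibres of $P_Z\to S$ are finite unions of cosets $Hg'$. There is an integer $c$, independent of $(Z,z)$ and $g$ and computable from the algebraic data, such that
\[ \deg\widehat Z\le c\deg Z,\qquad\deg P_Z\le c\deg Z. \]
\end{prop}

\begin{proof}
An integral matrix congruent to $1$ modulo $3$ generates a Zariski connected group, since its eigenvalues generate a torsion-free group. So there is a connected \'etale cover $Z'\to Z^{\rm nor}$ of degree at most $3^{m^2}$ whose monodromy lies in $\bH_Z$. The cosets $Hg(s')$ are single-valued on $Z'$.

The fields $\eta_i$ define a connection on $\cT=\cO_S\otimes\cR$. It is a sum of symmetric powers of $\cH^{\oplus m}$, so it is regular. The spaces $I(Hg(s'))$ form a flat subbundle of $\cT$ on $Z'$. This subbundle is algebraic on the smooth locus by (H4), hence on all of the normal variety $Z'$. Thus $\dim\widehat Z=\dim Z$, and by Lemma \ref{bounded} the cosets form an algebraic $H$-torsor over $Z'$. The image of this torsor in $S\times\GL_m$ is closed and contains $P_Z$. It equals $P_Z$, because $P_Z$ contains all continuations of $g$ and is therefore $H$-invariant. It remains to bound the degrees.

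Choose a smooth compactification $S^*$ of $S$ which maps to $\PP^N$ and has simple normal crossing boundary $\partial$. Choose a logarithmic extension $\cT^*$ of $\cT$. Let $\ell$ be an integer such that:
\begin{itemize}
\item $\cT^*(-\ell\partial)\subset\cO_{S^*}\otimes\cR$;
\item the eigenvalues of the residues have absolute value at most $\ell$;
\item $\partial$ maps into a hypersurface of degree at most $\ell$ which is disjoint from $S$.
\end{itemize}
Such a model exists over $\overline K$ and can be found by enumeration. The eigenvalues are rational because the local monodromies are quasi-unipotent. So $\ell$ can be computed.

Let $\alpha$ and $\beta$ be the hyperplane classes of $\PP^N$ and $\Gr(\cR)$. Let $C\to S^*$ be a map from a smooth projective curve whose image meets $S$, and let $\mathcal I$ be a flat subbundle of $\cT$ over a dense open subset of $C$. The residue of $\cT^*|_C$ at a point is a sum of commuting residues of $\cT^*$, weighted by local intersection numbers. By the residue formula, the saturation of $\mathcal I$ in $\cT^*|_C$ has degree at least $-\rho\ell\,(C\cdot\partial)$. Its saturation in $\cO_C\otimes\cR$ therefore has degree at least $-2\rho\ell\,(C\cdot\partial)$. For the induced map $C\to\Gr(\cR)$ this gives
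\[ C\cdot\beta\le2\rho\ell\,(C\cdot\partial)\le c_1\,(C\cdot\alpha),\qquad c_1=2\rho\ell^2. \]

Put $k=\dim Z$ and $s_i=\widehat Z\cdot\alpha^{k-i}\beta^i$, so that $s_0\le3^{m^2}\deg Z$. If $k\ge1$, cut $\widehat Z$ by $k-1$ general hyperplanes of $\PP^N$ and apply the last inequality to each component. This gives $s_1\le c_1s_0$. The Hodge index inequalities $s_is_0^{i-1}\le s_1^i$ for nef classes \cite[\S1.6]{Laz} then give $\deg\widehat Z\le(1+c_1)^ks_0$.

Finally, in a standard chart of $\Gr(\cR)$, the condition that a subspace vanish at a matrix is given by at most $\rho$ equations of degree at most $D_0+1$. The variety $P_Z$ is, up to closure, a linear projection of a component of the locus which they define in $\widehat Z\times\GL_m$. By B\'ezout's inequality, $\deg P_Z\le(D_0+1)^\rho\deg\widehat Z$.
\end{proof}

In this notation the Ax--Schanuel theorem \cite[Thm.~1.1]{BT}, \cite[Thm.~A]{BCFN} gives the following.
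\begin{itemize}
\item[(H5)] Let $L$ be an irreducible analytic germ in the horizontal lift of a branch $(Y,y)$. If the projection of $L$ is Zariski dense in $Y$, then the Zariski closure of $L$ has dimension at least $\dim L+\dim\bH_Y$.
\end{itemize}

\subsection{Intersections with Leaves}

The next lemma is what lets us impose maximality independently of $d$. Let $\pi:M\to S$ be a smooth morphism of affine varieties, with commuting vector fields $\eta_1,\dots,\eta_n$ lifting the $\partial/\partial y_i$. Write $\Lambda_x$ for the germ of their leaf at $x\in M$; it maps isomorphically to $(S,\pi(x))$. Let $\Sigma\subset M$ be closed.

\begin{lem}\label{strata}
\begin{itemize}
\item[(i)] The sets $\Sigma(k)=\{x\in\Sigma:\dim(\Lambda_x\cap\Sigma)\ge k\}$ are Zariski closed.
\item[(ii)] There are finitely many foliated varieties $X\subset\Sigma$ with the following properties. For $x\in X$ we have $L_x=\Lambda_x\cap X$, and this is an irreducible component of $\Lambda_x\cap\Sigma$. Every irreducible component of a germ $\Lambda_{x_0}\cap\Sigma$ has points $x$, arbitrarily near $x_0$ and lying in one of the $X$, at which its germ is $L_x$. On each $X$ we have $\xi_iy_j=\delta_{ij}$ for $i,j\le k$, after renumbering the $y_j$.
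\end{itemize}
If the data are given over $K$, then these objects can be computed.
\end{lem}

\begin{proof}
Embed $M$ in an affine space, and let the $f_l$ generate the radical ideal of $\Sigma$. Consider the non-empty open subset of $\Sigma$ on which $\rank(df_l)+\rank(\eta_if_l)$ is maximal. Both ranks are locally constant there, so this subset is smooth. Remove it and repeat. We obtain a finite partition of $\Sigma$ into smooth locally closed sets $\Sigma_j$ on which $T\Sigma_j\cap\langle\eta_1,\dots,\eta_n\rangle$ has constant rank $k_j$. Locally the leaves are the fibres of a holomorphic submersion. By the constant rank theorem, $\Lambda_x\cap\Sigma_j$ is a manifold of dimension $k_j$ for $x\in\Sigma_j$.

Let $C$ represent an irreducible component of $\Lambda_{x_0}\cap\Sigma$. Some $\Sigma_j$ contains a dense open subset of $C$. At a point $x$ of that subset which lies on no other component, the germs of $C$, of $\Lambda_x\cap\Sigma$ and of $\Lambda_x\cap\Sigma_j$ agree. Hence $\Sigma(k)\subset\bigcup_{k_j\ge k}\overline{\Sigma_j}$. The reverse inclusion holds because the fibre dimension of a holomorphic map is upper semicontinuous. This proves (i).

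For (ii), cover $\Sigma_j\setminus\Sigma(k_j+1)$ by principal open subsets $X$ of its closure on which $k_j$ of the $y_i$ are coordinates along the manifolds $\Lambda_x\cap\Sigma_j$. Take for the $\xi_i$ the dual vector fields.
\end{proof}

\section{Algebraic Leaves of Bounded Degree}\label{leaves}

In this section $X$ is an irreducible foliated variety of dimension $\nu$, with $k\ge1$. We fix a morphism $\phi=(y_1,\dots,y_{N'}):X\to\A^{N'}$ with $\xi_iy_j=\delta_{ij}$ for $i,j\le k$. The \emph{excess} of $x\in X$ is $\dim\overline{\phi(L_x)}-k$, where the bar is Zariski closure. Let $R_d$ be the set of points of excess zero with $\deg\overline{\phi(L_x)}\le d$. It is a union of leaves.

A closed subset is \emph{invariant} if it is a union of leaves. Its irreducible components are then invariant too. For closed $Y\subset X$ put $Y^\infty=\{x:L_x\subset Y\}$. This set is invariant, and it is defined by all the iterated $\xi$-derivatives of the equations of $Y$.

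Choose a smooth projective compactification $\overline X$ with an effective very ample divisor $A$ whose support is $\overline X\setminus X$. For instance, resolve a projective closure by blowing up an ideal supported at infinity, and subtract the exceptional divisor from a large multiple of the hyperplane at infinity. Degrees of subvarieties of $X$ refer to $A$, and a function has \emph{degree at most $\tau$} if it lies in $H^0(\overline X,\tau A)$. Each $\xi_i$ raises degrees by at most a constant.

\subsection{Wronskians}

\begin{lem}\label{wronskian}
Fix $e\ge1$. For every $d\ge1$ there is a closed set $Y_e\supset R_d$, cut out by functions of degree $O(d^{1+1/e})$, such that every point of $Y_e^\infty$ has excess less than $e$.
\end{lem}

\begin{proof}
Let $D$ be the least positive integer with $D^e\ge2(e+1)d$, and put $q=D^{e+1}=O(d^{1+1/e})$. Take $v\in\C^k$ with $v_1=1$, and a set $J$ of $e$ indices greater than $k$. Put $\xi=\sum v_i\xi_i$. Let $f_1,\dots,f_q$ be the monomials in $y_1$ and $(y_j)_{j\in J}$ with all exponents less than $D$. The Wronskian
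\[ W_{v,J}=\det(\xi^{i-1}f_j)_{1\le i,j\le q} \]
has degree at most $\tau=O(q^2)$, uniformly in $v$ and $J$.

We claim that it vanishes to order at least $q/2$ at each $x\in R_d$. The linear functions $y_i-v_iy_1$, $2\le i\le k$, are constant along the trajectories of $\xi$, and they map $\overline{\phi(L_x)}$ dominantly to $\A^{k-1}$. So for $x'$ in a dense subset of $L_x$, the trajectory through $x'$ maps into an irreducible curve of degree at most $d$. On such a curve the $f_j$ span a space of dimension at most $(e+1)Dd\le q/2$. The matrix therefore has rank at most $q/2$ at $x'$, and by continuity at $x$. The claim follows.

Suppose that $W_{v,J}\ne0$, and let $\Delta\in|\tau A|$ be its divisor. Let $Y_{v,J}$ be the zero set in $X$ of the multiplier ideal $\mathcal J=\mathcal J(\frac{2\nu}q\Delta)$. It is contained in $\{W_{v,J}=0\}$. It contains all points where $\frac{2\nu}q\Delta$ has multiplicity at least $\nu$ \cite[Prop.~9.3.2]{Laz}, so it contains $R_d$. The sheaf $\mathcal J\otimes\cO(K_{\overline X}+lA)$ is globally generated for $l>2\nu\tau/q+\nu$ \cite[Prop.~9.4.26]{Laz}. Hence $Y_{v,J}$ is cut out by functions of degree $O(q)$. If $W_{v,J}=0$, put $Y_{v,J}=X$. Let $Y_e$ be the intersection of all the $Y_{v,J}$, or $X$ if there is no set $J$.

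Now let $x\in Y_e^\infty$ and fix $J$. Use the coordinates $u_i=y_i-y_i(x)$, $i\le k$, on $L_x$. For every $v$, the power series $f_j(tv)$ in $t$ have zero Wronskian, so they are linearly dependent over $\C$. Their coefficients are polynomials in $v_2,\dots,v_k$, so all $q\times q$ minors of the matrix of coefficients vanish identically. The series are therefore dependent over $\C(v_2,\dots,v_k)$. Substituting $t=u_1$ and $v_i=u_i/u_1$, we find that $y_1,\dots,y_k$ and $(y_j)_{j\in J}$ are algebraically dependent on $L_x$. Since $y_1,\dots,y_k$ are independent and $J$ is arbitrary, the excess of $x$ is less than $e$.
\end{proof}

\subsection{A B\'ezout Inequality for Invariant Subvarieties}

\begin{lem}\label{bezout}
Let $X'\subset X$ be closed, irreducible and invariant, and let $Y$ be cut out by functions of degree at most $\tau$, with $\tau\ge1$. The irreducible components of $(X'\cap Y)^\infty$ of codimension $j$ in $X'$ have total degree $O(\tau^j\deg X')$. The implied constant does not depend on $X'$ or $Y$.
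\end{lem}

\begin{proof}
Let $f_1,\dots,f_r$ be the restrictions to $X'$ of the equations of $Y$; we may assume that they are not all zero. Let $\fa\subset\cO(X')$ be the ideal generated by all the $\xi^\alpha f_l$, and put $\mu=\dim X'$. The $\xi^\alpha f_l$ with $|\alpha|\le\mu$ are sections of $\tau'A$ on $\overline{X'}$, where $\tau'=\tau+O(1)$. Let $\widehat X\subset\overline{X'}\times\PP^{r'}$ be the blow-up of their base ideal, with exceptional divisor $\mathcal E$. We first show that every component $X''$ of $V(\fa)$ is dominated by a component of $\mathcal E$.

In the normalized blow-up of $\fa$, some exceptional prime divisor $E$ maps onto $X''$. Let $f\in\fa$ generate $\fa\cO_E$, where $\cO_E$ is the valuation ring of $E$. The identity
\begin{equation}\label{quot}
\xi_i(g/f)=(\xi_ig)/f-(g/f)\,(\xi_if)/f
\end{equation}
shows that $\xi_i$ preserves $\cO(X')[\fa/f]$. By Seidenberg's theorem \cite{Sei} it preserves the normalization of this ring, and hence $\cO_E$. Since $(\xi_if)/f\in\cO_E$ and $\ord_Ef>0$, it also preserves the maximal ideal. So $\xi_i$ does not decrease $\ord_E$, and it induces a derivation of $\C(E)$. In particular we may take $f$ among the $f_l$.

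For $t\ge1$, let $K_t\subset\C(E)$ be the field generated over $\C(X'')$ by the residues of the $(\xi^\alpha f_l)/f$ with $|\alpha|\le t$. Since normalization is finite, $\bigcup K_t$ has transcendence degree $\mu-1$. By \eqref{quot}, $K_{t+1}$ is generated by $K_t$ and the $\xi_iK_t$. If $K_{t+1}$ is algebraic over $K_t$, then the algebraic closure of $K_t$ in $\C(E)$ is stable under the $\xi_i$, so it contains all the later fields. The transcendence degrees therefore increase strictly until they reach $\mu-1$, and they have done so at $K_\mu$. But $K_\mu$ is the function field of the centre of $\ord_E$ on $\widehat X$. So this centre is a component $E'$ of $\mathcal E$, and it dominates $X''$.

We conclude as in \cite{EL}. The class $A'=\tau'A-\mathcal E$ is pulled back from the hyperplane class of $\PP^{r'}$. So $E'\cdot A^i\cdot A'^{\,\mu-1-i}\ge\deg X''$ for $i=\dim X''$. Since $A$ and $A'$ are nef,
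\[ \tau'^{\,\mu}\deg X'\ \ge\ (\tau'A)^\mu-A'^{\,\mu}
=\sum_{i=0}^{\mu-1}\mathcal E\cdot(\tau'A)^i\cdot A'^{\,\mu-1-i}
\ \ge\ \sum_{X''}\tau'^{\,\dim X''}\deg X''. \qedhere \]
\end{proof}

\section{Counting Weakly Specials}

No computability is needed in this section, and we work over $\C$.

\subsection{A Small Family of Orbits}\label{small}

Fix $s_0\in S$ and a frame $g_0$ at $s_0$. Put $G=g_0\bH_{S,s_0}g_0^{-1}$, $\fg=\operatorname{Lie}G$ and $F_0=g_0F_{s_0}$. The variety $P_S$ of Proposition \ref{lift} is smooth over $S$ of relative dimension $h$, and it is a union of horizontal leaves. Every frame in $P_S$ carries $\bH_S$ to $G$. By Lemma \ref{orbit}, the flag $gF_s$ stays in one $G$-orbit along a horizontal leaf. Hence above every $s$ there is a frame $g$ in $P_S$ with $gF_s=F_0$.

\begin{lem}\label{family}
There is a constructible family $(H_b)_{b\in B}$ of connected subgroups of $G$, parametrized by their Lie algebras $\fh_b$, which are spanned by nilpotent matrices, with the following property. For each branch $(Z,z)$ at a point $s$ there are $(s,g)\in P_S$ and $b\in B$ with
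\[ gF_s=F_0,\qquad g\bH_{Z,z}g^{-1}=H_b. \]
We have $\dim B\le h^2/4$. If $\V$ is pure, $B$ can be taken finite.
\end{lem}

\begin{proof}
Let $B\subset\bigsqcup_a\Gr(a,\fg)$ be the constructible set of subalgebras spanned by nilpotent matrices. Each is the Lie algebra of a connected algebraic group $H_b$ \cite[\S7]{Bor}. The elements of $H_b$ are the products of $2a$ exponentials of nilpotent elements of $\fh_b$, so the family is constructible. It has the required property by (H1), and $a(h-a)\le h^2/4$.

Suppose that $\V$ is pure. It suffices to show that the pairs $(H,F)=(g\bH_{Z,z}g^{-1},gF_s)$ with $F\in GF_0$ lie in finitely many $G$-orbits. The groups $G$ and $H$ are semisimple, and there are finitely many $H$ up to conjugacy \cite{Ric}, so we fix $H$. By Lemma \ref{orbit}(i), the Hodge decomposition at $s$ grades $\fg$ and $\operatorname{Lie}H$. This grading is given by $\operatorname{ad}E$ for a semisimple $E\in\operatorname{Lie}N_G(H)$, whose eigenvalues on $\fg$ are integers bounded in terms of the Hodge numbers. After conjugating by $N_G(H)$, we may assume that $E$ is tangent to a fixed maximal torus of $N_G(H)$. This leaves finitely many $E$. Finally, $E$ determines the stabilizer of $F$ in $G$. This stabilizer is parabolic, hence its own normalizer, so it determines the point $F\in GF_0$.
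\end{proof}

Put $V_b=\overline{H_bF_0}$. We partition $B$ into finitely many smooth irreducible affine pieces such that, on each piece, the $V_b$ are the fibres of a closed subvariety of $B\times\check L$ and $b\mapsto I(H_b)$ is a morphism. We treat one piece at a time, still calling it $B$, and put $a=\dim H_b$. Apply Lemma \ref{strata} to
\[ M=P_S\times B,\qquad\Sigma=\{(s,g,b):gF_s\in V_b\}. \]
For $x=(s,g,b)$, the projection $\pi$ identifies $\Lambda_x\cap\Sigma$ with $\psi^{-1}(g^{-1}V_b)$. We obtain finitely many foliated varieties $X$, and each satisfies
\begin{equation}\label{codim}
\dim X-k\le h+\dim B.
\end{equation}
After refining the cover, each $X$ is irreducible and the morphism
\[ \phi(s,g,b)=(s,I(H_bg)) \]
sends it into the product of $\A^N$ with a standard chart of $\Gr(\cR)$. So \S\ref{leaves} applies when $k\ge1$.

Call $x=(s,g,b)\in X$ \emph{exact} if $\pi(L_x)$ is a branch $(Z,z)$ with $g\bH_{Z,z}g^{-1}=H_b$. By Lemma \ref{family}, Proposition \ref{criteria}(a) and Lemma \ref{strata}(ii), every weakly special $Z$ comes from an exact point of some $X$. If $\deg Z\le d$, then this point lies in $R_{cd}$ by Proposition \ref{lift}.

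\subsection{Leaves of Small Excess}

Let $X'\subset X$ be closed, irreducible and invariant, and let $\widetilde X$ be the universal cover of its normalization. The local system $\V$ is constant on $\widetilde X$, and so is the Lie algebra $\fh_S$ of $\bH_S$. The subalgebras $g^{-1}\fh_bg\subset\End(\cH_s)$ therefore define a holomorphic map
\[ \lambda:\widetilde X\to\Gr(a,\fh_S). \]
Above an exact point its value is the Lie algebra of $\bH_{Z,z}$.

\begin{lem}\label{excess}
Suppose that $X'$ contains an exact point and that all its points have excess less than $e$. Then $\dim X'-k\le eh$. If $e=1$, then $\lambda$ is constant.
\end{lem}

\begin{proof}
For $x=(s,g,b)\in X'$, let $P_x$ be the Zariski closure of $L_x$ in $S\times\GL_m\times\{b\}$. At an exact point $x_0$ we have $\dim P_{x_0}=k+a$. Choose $k+a$ coordinate functions which are algebraically independent on $L_{x_0}$. The set of $x$ for which they satisfy a relation of given degree on $L_x$ is defined by rank conditions on derivatives, so it is closed, and it omits $x_0$. Hence
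\begin{equation}\label{lower}
\dim P_x\ge k+a
\end{equation}
outside countably many proper closed subsets of $X'$.

Take such an $x$ and a lift to $\widetilde X$. Let $Y$ be the Zariski closure of $\pi(L_x)$, and let $(Y,y)$ be a branch containing $\pi(L_x)$. Let $\fv\subset\fh_S$ be the Lie algebra of $\bH_{Y,y}$, and put $i=\dim(\lambda(x)\cap\fv)$. We have $P_x\subset P_Y\times\{b\}$, and the fibres of $P_Y$ over $S$ are finite unions of cosets of $g\bH_{Y,y}g^{-1}$. For fixed $b$, the fibres of $\phi$ are cosets of $H_b$ by Lemma \ref{bounded}. So the fibres of $\phi$ on $P_x$ have dimension at most $i$, and
\[ \dim P_x\le k+(e-1)+i. \]
On the other hand, (H5) gives $\dim P_x\ge k+\dim\fv$. Together with \eqref{lower}, this shows that $\lambda(x)$ lies in the Schubert variety
\[ \sigma(\fv)=\{\fa\in\Gr(a,\fh_S):\dim(\fa\cap\fv)\ge\max(a,\dim\fv)-(e-1)\}. \]
The stratum of $\sigma(\fv)$ on which $\dim(\fa\cap\fv)=j$ has dimension at most
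\[ j(\dim\fv-j)+(a-j)(h-a)\le(e-1)h. \]
The space $\fv$ is defined over $\mathbb Q$, so there are countably many possibilities for it. Since $\widetilde X$ is irreducible, Baire's theorem shows that a single $\sigma(\fv)$ contains $\lambda(\widetilde X)$. For $e=1$ this variety is a point.

Near a smooth point of $X'$, choose a flat section $g(s)$ of $P_S$ through the corresponding frame. The map $(s,g,b)\mapsto(g\,g(s)^{-1},\lambda)$ takes values in $G\times\sigma(\fv)$. Its value determines $b$ and the local horizontal leaf, so its fibres on $X'$ have dimension at most $k$. Hence $\dim X'-k\le h+(e-1)h$.
\end{proof}

\begin{lem}\label{one}
Suppose that all points of $X'$ have excess zero. Then the varieties $Z$ coming from the exact points of $X'$ have $\Gamma_S$-conjugate algebraic monodromy groups, and at most one of them is rigid.
\end{lem}

\begin{proof}
We may assume that there is an exact point $x$, with branch $(Z,z)$. Then $\lambda$ is constant, which gives the first claim. It also shows that the monodromy of $X'^{\,\rm nor}$, based at a point above $x$, normalizes $\bH_{Z,z}$.

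Let $Y$ be the closure of $\pi(X')$, and let $y\in Y^{\rm nor}$ be the image of that base point. Since $X'^{\,\rm nor}\to Y^{\rm nor}$ is dominant, the image of the fundamental group has finite index. So $\bH_{Y,y}$ normalizes $\bH_{Z,z}$. Near $x$ the variety $X'$ is the product of $L_x$ with a transversal, so each of its local components contains $L_x$. Hence $(Z,z)\subset(Y,y)$. If $Z$ is rigid, then $Z=Y$, and $Y$ depends only on $X'$.
\end{proof}

\subsection{The Upper Bounds}

\begin{proof}[Proof of Theorem \ref{maincount}]
Points have trivial monodromy and are not rigid, so we fix one of the varieties $X$ of \S\ref{small} with $k\ge1$. Let $Y_e\supset R_{cd}$ be the sets given by Lemma \ref{wronskian}. By Lemma \ref{one}, it is enough to cover the exact points in $R_{cd}$ by the stated number of irreducible invariant subvarieties of $Y_1$.

If $\V$ is pure, we use the components of $Y_1^\infty$. They have dimension at least $k$, hence codimension at most $h$ by \eqref{codim}. Since $Y_1$ is cut out in degree $O(d^2)$, there are $O(d^{2h})$ of them by Lemma \ref{bezout}.

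In general we first cut with the $Y_e$ of large index, whose equations have smaller degree. Each exact point of $R_{cd}$ lies in all the terms of a chain
\[ X=X_{h+1}\supset X_h\supset\dots\supset X_1, \]
where $X_e$ is an irreducible component of $(X_{e+1}\cap Y_e)^\infty$. Put $n_e=\dim X_e-k$. By Lemma \ref{bezout}, applied $h$ times, the number of chains with a given sequence $(n_e)$ is $O(d^\theta)$, where
\[ \theta=\sum_{e=1}^h\Big(1+\frac1e\Big)(n_{e+1}-n_e)
=\Big(1+\frac1h\Big)n_{h+1}+\sum_{e=2}^h\frac{n_e}{e(e-1)}-2n_1. \]
We have $n_1\ge0$, and $n_{h+1}\le h+h^2/4$ by \eqref{codim}. For a chain containing an exact point, Lemma \ref{excess} gives $n_e\le eh$ for $e\le h$. Therefore
\[ \theta\le\frac{h^2}4+\frac{5h}4+1+h(1+\log h)\le\frac{h^2}4+h\log h+4h. \]
The number of sequences $(n_e)$ is bounded independently of $d$, so the theorem follows.
\end{proof}

\subsection{The Lower Bounds}

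\begin{proof}[Proof of Theorem \ref{mainsharp}]
Write $h=a+b$ with $a=\lfloor h/2\rfloor$, and let
\[ S=(\A^1\setminus\{1,\dots,a\})\times\mathbb G_m^b\subset\A^{1+b}, \]
with coordinates $x,t_1,\dots,t_b$. Let $\V$ be the sum of the Kummer extensions of $\Z(0)$ by $\Z(1)$ attached to the units $x-i$ and $t_j$. Then $\Gamma_S=\Z^h$ and $\bH_S=\mathbb G_a^h$. The period map is given by the logarithms of these units, on which $\bH_S$ acts by translation. For a $b\times a$ matrix $(e_{ji})$ of integers in $[0,d/a]$, the curve $t_j=\prod_i(x-i)^{e_{ji}}$ has degree at most $d$. Its algebraic monodromy group is the graph of $(e_{ji})$. The curve is locally the preimage of an orbit of that group, so it is weakly special by Proposition \ref{criteria}. Conjugation is trivial, so $\Mon(d)\gg d^{ab}=d^{\lfloor h^2/4\rfloor}$.

Now let $h=3n$. Take the modular curve $Y(3)\subset\A^1$ and $S=Y(3)^n$, with the sum of the $n$ standard variations of weight one. Then $\Gamma_S=\Gamma(3)^n$ and $\bH_S=\SL_2^n$. Let $p>3$ be prime. For $a_2,\dots,a_n\in\{0,\dots,p-1\}$, put $g_1=1$ and $g_i=\left(\begin{smallmatrix}1&a_i\\0&p\end{smallmatrix}\right)$. The map $\tau\mapsto(g_i\tau)_i$ on the upper half-plane induces a finite map $Y(3p)\to S$. Comparing areas, each of its coordinates has degree $|\SL_2(\mathbb F_p)|<p^3$. So its image $Z$ has degree at most $np^3$.

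We have $\bH_Z=\{(g_i\gamma g_i^{-1})_i:\gamma\in\SL_2\}$, and $Z$ is weakly special by Proposition \ref{criteria}. It is rigid because $\bH_Z$ has finite index in its normalizer in $\bH_S$. Suppose that the groups attached to $(a_i)$ and $(a_i')$ are conjugate by $(\gamma_i)\in\Gamma_S$. Then $g_i'=\pm\gamma_ig_i\gamma_1^{-1}$. Reducing the rows modulo $p$, we see that $\gamma_1^{-1}$ carries the line $\langle(1,a_i)\rangle\subset\mathbb F_p^2$ to $\langle(1,a_i')\rangle$ for every $i\ge2$. So each class contains fewer than $p^3$ of the $p^{n-1}$ tuples, and there are at least $p^{n-4}$ classes. Taking $p$ maximal with $np^3\le d$ gives $\gg d^{(n-4)/3}=d^{(h-12)/9}$ classes of rigid curves.
\end{proof}

\section{The Algorithm}

\subsection{Computing Chow Forms}\label{chow}

\begin{proof}[Proof of Theorem \ref{mainalg}(i)]
Here we use a larger family of orbits, which can be written down at once. Let $B=\cR^\rho$, and for $b=(f_1,\dots,f_\rho)$ put
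\[ V_b=\{gF_{\rm std}:f_l(gp)=0\text{ for all }l\text{ and all }p\in Q\}\subset\check L. \]
By (H1) and Lemma \ref{bounded}, every variety $gO_{Z,z}$ is one of the $V_b$. The precomputation applies Lemma \ref{strata} to $M=S\times\GL_m\times B$ and $\Sigma=\{(s,g,b):gF_s\in V_b\}$. It embeds each resulting foliated variety $X$ as a closed subvariety of $\A^\nu$, where $\nu=N+m^2+\rho^2+1$, and extends the $\xi_i$ to polynomial vector fields.

For $x=(s,g,b)\in X$, the germ $\pi(L_x)$ is an irreducible component of $\psi^{-1}(g^{-1}V_b)$. Let $Z_x\subset S$ be its Zariski closure. By Proposition \ref{criteria}(a) and Lemma \ref{strata}(ii), the weakly special subvarieties are exactly the $Z_x$ with $\dim Z_x=\dim L_x$.

Fix $X$, with leaves of dimension $k$, and an integer $1\le\delta\le d$. Let $\Phi$ be an unknown form of degree $\delta$ in each of $k+1$ groups of variables $u_i=(u_{i0},\dots,u_{iN})$, which we regard as hyperplanes of $\PP^N$. Substitute $u_{i0}=-\sum_{j\ge1}u_{ij}y_j$ and expand in the remaining $u_{ij}$. The coefficients $f_\gamma(\Phi;y)$ are linear in $\Phi$ and have degree at most $(k+1)\delta$ in $y$. They all vanish on $L_x$ if and only if $\Phi$ vanishes on every tuple of hyperplanes with a common point on $\overline{Z_x}$.

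If $\dim Z_x>k$, every tuple has such a point, so the only solution is $\Phi=0$. If $\dim Z_x=k$, the solutions are the multiples of the Chow form of $\overline{Z_x}$, which has degree $\deg Z_x$ in each group. So the solutions form a line exactly when $\dim Z_x=k$ and $\deg Z_x=\delta$, and this line is then spanned by the Chow form.

By Lemma \ref{zerotest}, the solutions are those of the linear system
\[ (\xi^\alpha f_\gamma)(\Phi;x)=0\qquad\text{for all $\gamma$ and all }|\alpha|\le2^{\nu+1}\big((k+1)\delta+\nu\delta_0\big)^\nu. \]
Its matrix $\mathsf A(x)$ has polynomially many rows and columns. Each entry is obtained by applying polynomially many fixed vector fields to a polynomial of polynomial size, so its degree and bit size are polynomial in $d$. Lemma \ref{ranks}(ii), applied for each $X$ and each $\delta$, now gives the pairs $(T,\Phi)$ in polynomial time. All the exponents depend only on the numbers of variables.
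\end{proof}

\subsection{Recognizing the Rigid Specials}\label{rigid}

\begin{proof}[Proof of Theorem \ref{mainalg}(ii)]
We add two items to the precomputation. The first is the constant $c$ of Proposition \ref{lift}. For the second, let $\Sigma_{a,p}$ be the subbundle $F^p$ in the total space of the flat bundle $\bigwedge^a\End(\cH)$. For the finitely many relevant $a$, $p$ and $k$ we compute the closed sets $\Sigma_{a,p}(k+1)$ of Lemma \ref{strata}(i).

Let $T\subset X$ be one of the sets found in \S\ref{chow}, for dimension $k$ and degree $\delta$. Let $x=(s,g,b)\in T$, with branch $\pi(L_x)=(Z,z)$, and let $P_x=P_Z$ be the Zariski closure of $L_x$ in $S\times\GL_m$. By Proposition \ref{lift}, $P_x$ is cut out by polynomials of degree at most $c\delta$. By Lemma \ref{zerotest}, the polynomials of that degree which vanish on $P_x$ form the kernel of a polynomial matrix $\mathsf J(x)$ of polynomial size. So $(s,g')\in P_x$ if and only if adjoining the row of values of the monomials at $(s,g')$ does not increase the rank of $\mathsf J(x)$. By Lemma \ref{ranks}(i), this is a quantifier-free condition on $(x,g')$ which can be written down in polynomial time.

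The connected component through $g$ of the fibre of $P_x$ above $s$ is $g\bH_{Z,z}$. Hence a nilpotent matrix $E$ lies in $\fh=\operatorname{Lie}\bH_{Z,z}\subset\End(\cH_s)$ if and only if $(s,ge^{tE})\in P_x$ for all $t$. By (H1), $\fh$ is the set of sums of $m^2$ such matrices. Consider the following condition on $x\in T$:
\begin{quote}
for some $a$ and $p$, the algebra $\fh$ has a basis $E_1,\dots,E_a$ such that $w=E_1\wedge\dots\wedge E_a$ lies in $F^p\setminus F^{p+1}$ and $(s,w)\notin\Sigma_{a,p}(k+1)$.
\end{quote}
This is a first-order formula of polynomial size in a bounded number of variables.

The germ of Proposition \ref{criteria}(b) always contains $(Z,z)$, and the condition says that it has dimension $k$. So if the condition holds, then $Z$ is rigid. Conversely, if $Z$ is rigid, then $(Z,z)$ is a component of this germ. The condition then holds on the dense open subset of $L_x$ which avoids the other components.

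For fixed $k$ and $\delta$, let $C\subset S$ be the projection of the set of points, in all the $T$, which satisfy the condition. Then $C$ lies in the union of the rigid subvarieties of dimension $k$ and degree $\delta$, and it meets each of them in a Zariski dense set. There are finitely many of them, by Theorem \ref{maincount} if $h\ge1$ and trivially if $h=0$. So they are the irreducible components of $\overline C$. By \S\ref{ops}, we can compute $C$ and these components in polynomial time.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{corfield}]
The sets $C$ of \S\ref{rigid} are defined over $K$, so the absolute Galois group of $K$ permutes the irreducible components of their closures. By Theorem \ref{maincount}, the orbits have $O(d^{2h})$ elements. The algorithm writes down equations for each component in polynomially many bits, which bounds their logarithmic heights.
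\end{proof}

\begin{proof}[Proof of Corollary \ref{cordr}]
Embed $S$ by a power of the Baily--Borel bundle, which changes degrees by a bounded factor. The adjoint representation gives a polarizable integral variation on $S$ with $h\le\dim G$, whose monodromy group is the image of $\Gamma$. As in \cite[\S6]{Urb}, a special subvariety with generic Mumford--Tate group $H$ is weakly special, and its algebraic monodromy group is the image of $H^{\rm der}$ in $G^{\rm ad}$. This image determines the connected semisimple group $H^{\rm der}$. Now apply Theorem \ref{maincount}.
\end{proof}

\end{document}
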